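\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem*{assumption}{Assumptions}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\cR{{\mathcal R}}
\def\cN{{\mathcal N}}
\def\cB{{\mathcal B}}
\def\cL{{\mathcal L}}
\def\eps{\varepsilon}
\def\vt{\vartheta}
\def\tz{\tilde z}
\newcommand{\pr}[1]{\langle #1\rangle}

\title{Fluctuations of the Becker-D\"oring model during Ostwald ripening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the stochastic Becker-D\"oring model with the classical diffusion-limited rates, started from $N$ monomers at a supercritical density. We prove a functional central limit theorem on every time scale $T_N\to\infty$ with $T_N=o(N)$. This range is optimal. The numbers of droplets follow the self-similar Lifshitz-Slyozov-Wagner law, with fluctuations of order $(N/T_N)^{1/2}$. The number of monomers has anomalously large fluctuations, of order $N^{1/2}T_N^{1/6}$. The limit is a self-similar Gaussian field, built from a single Brownian motion through a Volterra equation. The proof combines monotone couplings with Poisson systems, a long-time analysis of the deterministic equations, and the linear stability of the self-similar solution.
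\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
When a solution of monomers is supersaturated, the excess mass condenses into droplets. The large droplets then grow at the expense of the small ones. This stage, Ostwald ripening, is far longer than the initial polymerization, and it is carried by fewer and fewer clusters. We determine for how long the deterministic equations describe a finite system in this stage, and how the system fluctuates around them.

\subsection*{The Becker-D\"oring model}
A cluster of size $k$ gains a monomer with kinetic rate $a_k$ and loses one with rate $b_k$. The concentrations solve
\begin{equation}\tag{BD}
\dot c_1=-J_1-\sum_{k\ge1}J_k,\qquad \dot c_k=J_{k-1}-J_k\quad(k\ge2),
\end{equation}
where $J_k=a_kc_1c_k-b_{k+1}c_{k+1}$. We take $c(0)=(1,0,0,\dots)$ and
\begin{equation}\label{rates}
a_k=k^\alpha,\qquad b_k=z_sk^\alpha+q,\qquad z_s,q>0,\quad 0<\alpha<1/2.
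\end{equation}
The value $\alpha=1/3$ is the classical model of diffusion-limited growth in three dimensions, see Penrose~\cite{Pe}. The critical equilibrium is given by $c^s_1=z_s$ and $b_{k+1}c^s_{k+1}=z_sa_kc^s_k$, and its density is $\rho_s=\sum kc^s_k$. We assume that the excess mass $m=1-\rho_s$ is positive. Total density $1$ is only a normalization.

By Ball, Carr and Penrose~\cite{BCP}, (BD) has a unique solution, $\sum kc_k(t)=1$ for all $t$, and $c_k(t)\to c_k^s$ for each $k$. The mass $m$ thus escapes to infinite sizes.

\subsection*{Becker-D\"oring ODEs and Ostwald ripening}
In the theory of Lifshitz, Slyozov~\cite{LS} and Wagner~\cite{Wa} (LSW), the size of a droplet obeys $\dot x=u(t)x^\alpha-q$. The supersaturation $u=c_1-z_s$ adjusts so that the mass of the droplets is conserved. Put
\[
x_*=\frac{\alpha q}{1-\alpha},\qquad \kappa=\frac{q\,x_*^{-\alpha}}{1-\alpha},\qquad V(x)=q+x-\kappa x^\alpha,\qquad w(x)=\int_0^x\frac{dy}{V(y)}.
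\]
The function $V$ has a double zero at $x_*$. Let $\Phi=\Phi(0)e^{-w}$ on $[0,x_*)$ and $\Phi=0$ beyond, normalized by $\int\Phi=m$. The theory predicts that $u(t)\sim\kappa t^{-\alpha}$, and that the concentration of droplets larger than $x$ is approximately
\[
\Phi_t(x)=t^{-1}\Phi(x/t).
\]

\subsection*{The stochastic Becker-D\"oring model}
Let $X^N_k(t)$ be the number of clusters of size $k$, with $N$ monomers at time $0$. As in Sun~\cite{Sun}, the reaction $(1)+(k)\to(k+1)$ has rate $a_kX^N_1(X^N_k-\mathbf 1_{k=1})/N$, and the reverse reaction has rate $b_{k+1}X^N_{k+1}$.

\subsection*{The Main Contributions}
Let $T=T_N\to\infty$ with $T/N\to0$. For $t,x>0$, define
\begin{align*}
U^N(t)&=\frac{X_1^N(tT)-Nc_1(tT)}{N^{1/2}\,T^{1/2-\alpha}},\\
W^N(t,x)&=\sqrt{\frac TN}\sum_{k\ge xT}\big(X^N_k(tT)-Nc_k(tT)\big).
\end{align*}
Our main result, Theorem~\ref{fclt}, states that $(U^N,W^N)$ converges in distribution, locally uniformly, to the Gaussian solution of
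\begin{equation}\label{limit}
W(t,x)=\cB(\Phi_t(x))+\cR U(t,x),\qquad U(t)=\Lambda W(t).
\end{equation}
Here $\cB$ is a standard Brownian motion. The explicit operators $\cR$ and $\Lambda$ of Definition~\ref{ops} linearize the transport of droplets and the conservation of mass. The result has three consequences.
\begin{enumerate}
\item The particle system follows (BD) and the LSW law whenever $1\ll t\ll N$. The theorem cannot be extended to $T$ proportional to $N$, since $W^N(t,x)$ then lives on a lattice of fixed mesh.
\item The usual $\sqrt N$ scaling is not uniform in time. The fluctuations of the number of monomers grow like $\sqrt N\,t^{1/2-\alpha}$.
\item The noise of the reactions occurring on the time scale $T$ disappears. Indeed $\cB(\Phi_t(x))$ is constant along the trajectories of droplets, so all the randomness comes from times $o(T)$.
\end{enumerate}

The proof needs the LSW asymptotics of (BD) itself. We know of no published proof of it, and we give one in Section~\ref{first}. We do not treat the last stage $t\asymp N$, nor the case $\alpha\ge1/2$, where the thermal noise of the monomers is no longer negligible.

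\subsection*{Literature}
Laws of large numbers on bounded time intervals are due to Jeon~\cite{Je} and, for general rates, to Hingant and Yvinec~\cite{HY}. Sun~\cite{Sun} obtained the functional central limit theorem on bounded intervals for bounded rates. That argument rests on Gronwall's lemma, so its constants grow exponentially in time.

Penrose~\cite{Pe} derived the LSW equation from (BD) formally. Niethammer~\cite{Ni} and Schlichting~\cite{Sc} did so rigorously, for sequences of suitably prepared data. Solutions of the LSW equation need not become self-similar, see Niethammer and Pego~\cite{NP}. Convergence to $\Phi$ is tied to a locally exponential tail, see Carr and Penrose~\cite{CP} for a linear model and Niethammer and Vel\'azquez~\cite{NV}. Coarsening bounds and stability results for that equation are in Conlon~\cite{Co} and Conlon and Dabkowski~\cite{CD1}. Vel\'azquez~\cite{Ve} and Meerson~\cite{Me} argued that diffusion in the size variable selects $\Phi$. Conlon and Dabkowski~\cite{CD2} proved such a selection for the diffusive Carr-Penrose model. Section~\ref{first} follows this general picture.

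Finite systems were simulated by Meerson, Sander and Smereka~\cite{MSS}. Wilkinson~\cite{Wi} observed growing counting fluctuations in a related droplet model, and suggested that the delayed feedback through the supersaturation is unstable. He mentions a Laplace transform criterion without pursuing it. In our model, Proposition~\ref{stab} shows that this feedback is stable, and the fluctuations stay of the order of the counting noise.

\subsection*{Outline of the paper}
Section~\ref{model} describes clusters in a prescribed environment of monomers. Section~\ref{lim} solves~\eqref{limit}. Section~\ref{first} treats the first order at large times, and Section~\ref{conv} the fluctuations.

\section{The Stochastic Model}\label{model}
\begin{assumption}
The rates are given by~\eqref{rates}, $\rho_s<1$, and the initial state consists of monomers. Moreover $T_N\to\infty$ and $T_N/N\to0$.
\end{assumption}

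\noindent{\bf Some Notations.} We write $z=c_1$, $u=z-z_s$, $z^N=X_1^N/N$ and $\mu^N=X^N/N$. Test functions vanish at $k=1$, and $\pr{\mu,f}=\sum_{k\ge2}\mu_kf(k)$. We put $\nabla f(k)=f(k+1)-f(k)$ and $\iota(k)=k\mathbf 1_{k\ge2}$. The symbols $\lesssim$ and $\asymp$ hide constants, and $O(T^{-\infty})$ means $O(T^{-p})$ for every $p$.

We use three classical results.
\begin{itemize}
\item \emph{Total positivity}~\cite{KM}. The transition kernel of a birth and death chain, possibly time-dependent or killed at its boundary, satisfies $P(i,j)P(i',j')\ge P(i,j')P(i',j)$ for $i<i'$ and $j<j'$.
\item \emph{The Paley-Wiener theorem}~\cite[Chapter~2]{GLS}. Let $j\in L^1(\R_+)$ have a Laplace transform with $1+\hat j\ne0$ on $\{\Re\lambda\ge0\}$. Then $v\mapsto v+j*v$ has an inverse $f\mapsto f-\varrho*f$ with $\varrho\in L^1(\R_+)$.
\item \emph{Bracketing}~\cite[Lemma~19.34, Corollary~19.35]{vdV}. Consider classes of indicator functions whose $L^2$ bracketing numbers obey a common polynomial bound. Their empirical processes have uniformly bounded expected suprema, and are asymptotically equicontinuous for the $L^2$ distance.
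\end{itemize}

\subsection{Clusters in an environment}
An \emph{environment} is a piecewise continuous function $\tz:\R_+\to[z_s/2,2]$. In it, the size $\xi$ of a cluster jumps from $k\ge2$ to $k+1$ at rate $\tz a_k$, and to $k-1$ at rate $b_k$. The cluster dies when it reaches $1$. We denote the generator by $\cL$. The drift of $\xi$ is $(\tz-z_s)a_\xi-q$.

Take a Poisson process of points $(\sigma,v)\in\R_+^2$ with intensity $N$. Such a point gives birth to a dimer at time $\sigma$ if $v\le\tz(\sigma)^2$. Its upward and downward jumps are obtained by thinning two independent Poisson measures attached to the point. This defines, simultaneously for all environments, a Poisson system of independent clusters. Let $N\mu_t[\tz]$ be its counting measure and $c_t[\tz]=\E\mu_t[\tz]$. Then $c[z]$ coincides with $c$ on sizes $k\ge2$.

The same construction, with the random environment $z^N(t-)$ and the birth threshold $z^N(z^N-1/N)$, produces $X^N$. Two copies of a cluster cannot cross without meeting. Hence \emph{every cluster is a nondecreasing function of the environment and of the birth threshold}.

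A \emph{population} is the set of clusters born in a given time interval, and we use the same notation for it. The variance of $\pr{\mu_t[\tz],f}$ is $\pr{c_t[\tz],f^2}/N$. On a time interval $I$ of length one, Dynkin's formula and Doob's inequality therefore give
\begin{equation}\label{max}
N\,\E\sup_I\pr{\mu[\tz]-c[\tz],f}^2\lesssim f(2)^2+\sup_I\pr{c[\tz],f^2+(\cL f)^2+\cL f^2-2f\cL f}.
\end{equation}
The term $f(2)^2$ is absent if the population has no births in $I$.

\begin{lemma}\label{mom}
For $p\ge2$, one has $\E_{s,k}\,\xi_{s+r}^p\lesssim(k+r^2)^p$. If $\tz\le z_s+\eps$ on $[s,s+r]$, then
\[
\P_{s,k}(\xi_{s+r}\ge2)\lesssim k^p\,(r\wedge\eps^{-1/\alpha})^{-p}.
\]
\end{lemma}
\begin{proof}
The first bound follows from $\cL k^p\lesssim k^{p-1/2}$. The drift is at most $-q/2$ while $2\le\xi\le(q/2\eps)^{1/\alpha}$. For $C_p$ large, $(\xi_{s+r}+qr/4+C_p)^p$ is thus a supermartingale until $\xi$ leaves this interval. Markov's inequality gives the second bound.
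\end{proof}

\begin{lemma}\label{gir}
Let $z_\theta=\tz+\theta v$, $0\le\theta\le1$, be environments, with $v=0$ outside $[0,s]$. For any population and any $f\ge0$ of polynomial growth,
\[
|\partial_\theta\pr{c_t[z_\theta],f}|\lesssim(1+s)\|v\|_{L^4}\pr{c_t[z_\theta],f^{4/3}}^{3/4}.
\]
\end{lemma}
\begin{proof}
By Girsanov's formula the derivative is
\[
\int z_\theta(\sigma)^2\,\E_{\sigma,2}\big[f(\xi_t)\big(2v(\sigma)/z_\theta(\sigma)+S\big)\big]\,d\sigma,
\]
where $S$ is the integral of $v/z_\theta$ against the compensated upward jumps. Only $\sigma\le s$ contributes. The Burkholder-Rosenthal inequality and Lemma~\ref{mom} give $\E S^4\lesssim(1+s)^3\|v\|_{L^4}^4$. Apply H\"older's inequality.
\end{proof}

\subsection{The dual chain}
Let $G_t(k)$ be the mean concentration of clusters of size at least $k$ in a population. After the last birth time,
\begin{equation}\label{tail}
\partial_tG(k)=\tz a_{k-1}\mathbf 1_{k\ge3}\big(G(k-1)-G(k)\big)+b_k\big(G(k+1)-G(k)\big).
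\end{equation}
Thus $G_t(k)=\E_{t,k}G_s(Y_s)$ for $s\le t$. Here $Y$ is the Siegmund dual~\cite{Si}: it runs backward in time on $\{2,3,\dots\}$ with the rates appearing in~\eqref{tail}.

\begin{lemma}\label{fluid}
Let $\ell_n\to\infty$. Suppose that, on a compact interval, the measures $\ell_n^\alpha(\tz_n-z_s)(t_n+\ell_ns)\,ds$ are nonnegative and converge weakly to $\bar u(s)\,ds$, with $\bar u$ bounded. Rescale time and size by $\ell_n$. If the starting point of $Y$ converges, possibly to size $0$, then $Y$ converges in probability to the backward solution of $\dot x=\bar ux^\alpha-q$.
\end{lemma}
\begin{proof}
The drift of $Y$ at $k$ is $q-(\tz_n-z_s)a_k$ plus a bounded nonnegative term which vanishes as $k\to\infty$. The martingale part is of order $\ell_n^{(1+\alpha)/2}$. Limit paths are therefore Lipschitz and solve the equation where they are positive. Near $0$ they move upward with speed at least $q/2$, so they are positive after the starting time. The backward solution is unique because $q-\bar ux^\alpha$ is nonincreasing in $x$.
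\end{proof}

\subsection{Small clusters}
Let $\mathcal Y[\tz]$ be the mean mass, at time $t$, of the clusters born in $[t-A,t]$.

\begin{lemma}\label{young}
There is an integrable function $j\ge0$ such that the following holds, with $\chi=1+\int j$, as $A\to\infty$.

(a) $\mathcal Y[z_s]=\rho_s-z_s+O(A^{-\infty})$. If $\tz$ and $\hat z$ are within $A^{-\nu}$ of $z_s$ on $[t-A,t]$, for a fixed $\nu>0$, then
\[
\mathcal Y[\tz]-\mathcal Y[\hat z]=\int_0^A\tilde\jmath(r)(\tz-\hat z)(t-r)\,dr,\qquad\int_0^A|\tilde\jmath-j|=o(1).
\]

(b) Suppose that $|v|\lesssim\eps$ on $[t-2A,t]$, and that
\[
v(s)+\int_0^Aj(r)v(s-r)\,dr=D(s)+o(\eps)\quad\text{on }[t-A,t].
\]
If $D(t-r)=D(t)+o(\eps)$ for each fixed $r$, then $v(t)=D(t)/\chi+o(\eps)$.
\end{lemma}
\begin{proof}
(a) The first claim follows from Lemma~\ref{mom} and the stationarity of $c^s$. Let $f_s(k)=\E_{s,k}\,\iota(\xi_t)$ in the environment $\hat z$. Duhamel's formula gives
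\[
\tilde\jmath(t-s)=\pr{c_s[\tz],a\nabla f_s}+(\tz+\hat z)(s)f_s(2),
\]
where $c[\tz]$ refers to the population under consideration. By Lemma~\ref{mom}, all moments of $c_s[\tz]$ are bounded, and $f_s(k)\lesssim k^C(1+t-s)^{-2}$. By dominated convergence, $\tilde\jmath$ tends in $L^1$ to
\[
j(r)=\sum_{k\ge1}a_kc_k^s\,\nabla\iota(k)\,\nabla(e^{r\cL}\iota)(k),
\]
where $\cL$ is now the generator for $z_s$. This generator is self-adjoint and negative in $\ell^2(c^s)$, and $z_sj(r)=(\iota,-\cL e^{r\cL}\iota)$. Hence $j$ is a positive mixture of decaying exponentials, and $\Re\hat j\ge0$ on $\{\Re\lambda\ge0\}$.

(b) Extend $v$ by zero before $t-2A$ and apply the resolvent $\varrho\in L^1$ of $j$, which satisfies $1-\int\varrho=1/\chi$.
\end{proof}

\section{The Limiting Equation}\label{lim}
\begin{defi}\label{ops}
For $s\le t$, let $\Psi_{s,t}(x)$ be the value at time $s$ of the solution of $\dot x=\kappa s^{-\alpha}x^\alpha-q$ which equals $x$ at time $t$. For functions $v(t)$ and $E(t,x)$, set
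\begin{align*}
\cR v(t,x)&=\int_0^tv(s)\,\Psi_{s,t}(x)^\alpha\,\big|\Phi_s'(\Psi_{s,t}(x))\big|\,ds,\\
\Lambda E(t)&=\frac{\kappa t^{1-\alpha}}{q\Phi(0)}\Big(qE(t,0)-\kappa t^{-\alpha}\int_0^\infty\alpha x^{\alpha-1}E(t,x)\,dx\Big).
\end{align*}
\end{defi}

Regard $x\in[0,x_*)$ as a function of $w\ge0$, so that $dx/dw=V$. Put
\[
H(w)=\kappa x^\alpha/V,\qquad K(r)=\int_0^\infty H(w+r)\,V\,e^{-w}\,dw .
\]
One has $H(w)\lesssim(1+w)^2$. Since $\Phi_s(\Psi_{s,t}(x))=\Phi_t(x)$,
\begin{equation}\label{R}
\cR v(t,x)=\frac{\Phi_t(x)}\kappa\int_0^ts^\alpha v(s)\,H\big(w(x/t)+\log(t/s)\big)\frac{ds}s .
\end{equation}
An integration by parts gives $K'(r)=\kappa\int\alpha x^{\alpha-1}H(w+r)e^{-w}dx-qH(r)$. Writing $\check v(t)=t^\alpha v(t)$, we obtain
\begin{equation}\label{LR}
t^\alpha\,\Lambda\cR v(t)=-\frac1q\int_0^\infty K'(r)\,\check v(te^{-r})\,dr .
\end{equation}

We shall use twice the functions
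\begin{equation}\label{phi}
\varphi(\theta)=(1-\alpha)\frac{(1-\theta)^{-\alpha/(1-\alpha)}-1}{\theta}-\alpha,\qquad h(\theta)=\frac{\theta\varphi'(\theta)}{\varphi(\theta)},\qquad0<\theta<1.
\end{equation}
The power series of $\varphi$ has positive coefficients and no constant term. So $h$ is increasing and $h(0+)=1$.

\begin{prop}[Linear stability]\label{stab}
There is a function $\varrho$ with $\int_0^\infty e^{-r/3}|\varrho(r)|dr<\infty$ such that, for locally bounded functions $v,f$ which are $O(t^{1/3-\alpha})$ at $0$,
\[
v-\Lambda\cR v=f\quad\Longleftrightarrow\quad\check v(t)=\check f(t)-\int_0^\infty\varrho(r)\check f(te^{-r})\,dr .
\]
\end{prop}
\begin{proof}
Since $\int Ve^{-w}dw=\int xe^{-w}dw$, one has $K(0)=q$. By~\eqref{LR}, the symbol of $1-\Lambda\cR$ in logarithmic time is $\lambda\hat K(\lambda)/q$. By the Paley-Wiener theorem with an exponential weight, it is enough to show that $\hat K$ has no zero with $\Re\lambda>0$.

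Scale the sizes so that $x_*=1$, $\kappa=1/\alpha$ and $q=(1-\alpha)/\alpha$. Let $\theta=1-x^{1-\alpha}$, view $h$ as a decreasing function of $w$, and let primes denote $d/dw$. Direct computation gives
\[
\theta\varphi=1/H,\qquad\theta'=-q/H,\qquad H'=(1-\alpha)H\,(1/x-1),
\]
so that $q(h+1)=\theta H'$. Using $x^\alpha-x=(1-\alpha)(1-x)-\alpha V$, this becomes
\[
qh=H'-H+\alpha^{-1}(x/V-1).
\]
Moreover $(x/V)'+x/V=1+\alpha H$, whence $q(h'+h)=H''$.

Let $\bar h(r)=\int h(w+r)Ve^{-w}dw$. This function is positive and decreasing. It is finite at $0$, since $h\lesssim w^{\alpha-1}$ there. The last two identities give $q\bar h(0)=K'(0)-K(0)$ and $K''=q(\bar h'+\bar h)$. Taking Laplace transforms,
\[
\lambda^3\hat K(\lambda)=q(\lambda+1)\Big(\lambda+\bar h(\infty)+\int_0^\infty(1-e^{-\lambda r})|\bar h'(r)|\,dr\Big).
\]
The last factor has a positive real part when $\Re\lambda>0$.
\end{proof}

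\begin{theorem}\label{exist}
Almost surely, \eqref{limit} has a unique continuous solution with $U(t)=O(t^{1/3-\alpha})$ at $0$. It is a centered Gaussian field, and $U(t)$ has a positive variance. For $\lambda>0$, the field $(\lambda^{\alpha-1/2}U(\lambda t),\lambda^{1/2}W(\lambda t,\lambda x))$ has the law of $(U,W)$.
\end{theorem}
\begin{proof}
The system reads $U-\Lambda\cR U=f$, where $f=\Lambda[\cB(\Phi_t(x))]$. The function $f$ is continuous. It is $O(t^{1/3-\alpha})$ because $\cB(y)=O(y^{2/3})$ at infinity. Proposition~\ref{stab} gives a unique solution, which is linear in $\cB$. The scaling property is that of $\cB$. If $U(1)$ had variance zero, then $U$ and $f$ would vanish identically. But $f(1)$ is a nonzero multiple of $\int_0^{\Phi(0)}(q-\kappa\Phi^{-1}(y)^\alpha)\,d\cB(y)$.
\end{proof}

\section{The First Order at Large Times}\label{first}
In this section the environment is $z$. For a dimer born at time $\sigma$, let $g^\sigma_t(k)=\P(\xi_t=k)$ and $G_t^\sigma(k)=\P(\xi_t\ge k)$ for $k\ge2$, and let $p^\sigma(t)=G^\sigma_t(2)$. Thus $c_k(t)=\int_0^tz(\sigma)^2g_t^\sigma(k)\,d\sigma$.

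\subsection{A log-concave population}
\begin{lemma}
For all $t$, one has $u(t)>0$.
\end{lemma}
\begin{proof}
Suppose that $u$ first vanishes at $t_1$. The ratios $f_k=c_k/c_k^s$ satisfy
\[
\dot f_k=f_1b_k(f_{k-1}-f_k)+z_sa_k(f_{k+1}-f_k)+q(f_1-1)f_k,\qquad k\ge2.
\]
Run the birth and death chain with these rates backward from $t_1$, and let $S$ be the time it takes to hit $1$. As $f_1>1$ before $t_1$, the Feynman-Kac formula gives
\[
f_k(t_1)-1=\E_k[\gamma(S);S<t_1]-\P_k(S\ge t_1)
\]
for a positive function $\gamma$. By total positivity, the ratio of the first term to the second is nonincreasing in $k$. So $d_k=c_k(t_1)-c_k^s$ changes sign at most once, from $+$ to $-$. Since $\sum kd_k=m>0$, it follows that $d_2\ge0$ and $\sum d_k>0$. Then $\dot z(t_1)=b_2d_2+q\sum d_k>0$, a contradiction.
\end{proof}

\begin{lemma}\label{logc}
(a) For $\sigma_0>0$ small, the tail $G_t$ of the population born in $[0,\sigma_0]$ is log-concave for every $t\ge\sigma_0$.

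(b) Uniformly in $\sigma$, one has $\E_{\sigma,2}[\xi_{\sigma+r}^\alpha\mid\xi_{\sigma+r}\ge2]\gtrsim r^{\alpha^2}$.
\end{lemma}
\begin{proof}
By approximation, we may impose $G=0$ beyond a large size and start from positive geometric data. For this finite system, linear constraints on $\log G$ are preserved if the vector field does not point outward where one of them is saturated. With $\theta_k=G(k+1)/G(k)$ and $\theta_1=1$,
\[
\partial_t\log G(k)=I_k:=za_{k-1}(1/\theta_{k-1}-1)-b_k(1-\theta_k).
\]

(a) Suppose that $(\theta_k)$ is nonincreasing and that $\theta_{k-1}=\theta_k=\theta$ for some $k\ge3$. With $\Delta$ the centered second difference,
\[
\Delta I_k\le(1-\theta)\big(z\,\Delta a_{k-1}/\theta-z_s\,\Delta a_k\big)\le0,
\]
because $z\ge z_s$ and $\Delta a_{k-1}\le\Delta a_k\le0$. If $\theta_2=1$, then $I_3\le I_2$. So \eqref{tail} preserves log-concavity.

During the births, the formula for $I_2$ holds with $G(1):=G(2)+z$ and $\theta_1=G(2)/G(1)\lesssim\sigma_0$. The derivative $I_1$ of $\log G(1)$ is bounded. If $\theta_1=\theta_2=\theta$, then $\Delta I_2\le z(a_2-2)(1/\theta-1)+C$, which is negative for $\sigma_0$ small.

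(b) Replacing $z_s$ by $z$ adds $ua_{k-1}(1/\theta_{k-1}-1)$ to $I_k$. This term is nondecreasing in $k$ for a log-concave tail. Also, $I_{k+1}-I_k$ is increasing in $\theta_{k\pm1}$. Hence the ratios $\theta_k$ for $z$ stay above those for $z_s$, and it suffices to treat the environment $z_s$.

There, by total positivity, the conditional law increases with age. Let $i$ be its median at age $r$. A cluster of size at most $i$ dies within time $2i/q$ with probability at least $1/2$. So the survival probability is at most $(3/4)^{qr/2i-1}$. On the other hand, by the gambler's ruin formula, a dimer reaches size $2qr$ with probability at least $\exp(-Cr^{1-\alpha})$. For $r$ large, it then survives for a time $r$ with probability at least $1/2$. Thus $i\gtrsim r^\alpha$.
\end{proof}

From now on, $g_t$, $G_t$ and $p(t)=G_t(2)$ refer to the population born in $[0,\sigma_0]$.

\begin{lemma}\label{poly}
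For some $\nu>0$, one has $u(t)\lesssim t^{-\nu}$.
\end{lemma}
\begin{proof}
Let $\eps$ be small, let $u\le\eps$ on $[t_0,\infty)$, and put $A=\eps^{-3/\alpha^2}$. For the clusters born before $t-A$, write $n=\pr{c,1}$, $\lambda=\pr{c,a}$ and $D=m-\pr{c,k-1}$. Lemma~\ref{logc}(b) gives $n\lesssim\eps^3\lambda$, and $\lambda\le\sqrt n$ by the Cauchy-Schwarz inequality. Moreover,
\[
\dot D=-u\lambda+qn-r(t),\qquad0\le r(t)=O(A^{-\infty}),
\]
where $r$ accounts for the clusters reaching age $A$. So $\dot D=o(\eps)$. Mass conservation and Lemma~\ref{young} give $u=D/\chi+o(\eps)$ for $t\ge t_0+2A$. Hence $\dot D\le-\lambda(D/\chi-\eps/4)$.

The second moment $M_2$ of $c$ satisfies $\dot M_2\lesssim1+M_2^\alpha$, so $M_2\lesssim t^{1/(1-\alpha)}$. Our population has mass at least $m/2$, and H\"older's inequality yields $\lambda\gtrsim M_2^{\alpha-1}\gtrsim1/t$. Therefore $u\le\eps/2$ after time $C(t_0+A)$. Since $u\to0$, we may iterate.
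\end{proof}

\begin{defi}
Fix $\beta\in(0,1/100)$, small enough in terms of $\alpha$ for Lemma~\ref{mono} below. On a time scale $T$, put $A=T^\beta$. At time $t$, a cluster is \emph{early} if it was born before $A$, \emph{young} if it was born after $\lfloor t\rfloor-A$, and \emph{intermediate} otherwise. The early population has mean $c^e(t)$ and tail $F_t(x)=\sum_{k\ge x\vee2}c_k^e(t)$.
\end{defi}

For $t\asymp T$, all moments of the intermediate population are $O(T^{-\infty})$, by Lemmas~\ref{mom} and~\ref{poly}. By Lemma~\ref{young}(a), the mass of the early population thus tends to $m$. Similarly, $p^\sigma(2\sigma)=O(\sigma^{-\infty})$.

\begin{lemma}\label{comp}
Let $\ell=1/p$. Then $\ell\to\infty$ and $\pr{g_t,\iota}\asymp1$. For $t\asymp T$, one has $G_t\le F_t\lesssim G_t$. For $t,t'\asymp T$,
\begin{equation}\label{bal}
\int_t^{t'}\big(u\pr{c^e,a}-q\pr{c^e,1}\big)\,ds\longrightarrow0\qquad(T\to\infty).
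\end{equation}
\end{lemma}
\begin{proof}
Let $\sigma\ge\sigma_0$. By total positivity, $g_t^\sigma/g_t$ and $G^\sigma_t/G_t$ are nonincreasing in $k$. Their suprema are nonincreasing in $t$, because the evolutions preserve order. In particular $G_t^\sigma\le G_t/p(\sigma)$. With Lemma~\ref{mom}, this gives
\[
m/2\lesssim T^\beta\pr{g_T,\iota}/p(T^\beta)\lesssim T^3p(T)^{1/2}/p(T^\beta).
\]
Iterating, we find $p(t)\gtrsim t^{-C}$. Hence, for $t\ge2\sigma$,
\begin{equation}\label{ratio}
G^\sigma_t/G_t\le p^\sigma(t)/p(t)\le p^\sigma(2\sigma)/p(2\sigma)=O(\sigma^{-\infty}).
\end{equation}
Integration in $\sigma$ gives $F\lesssim G$, and so $\pr{g_t,\iota}\asymp1$. Lemma~\ref{logc}(b) then shows that $p\to0$. The integral in~\eqref{bal} is the increment of $\pr{c^e,k-1}$, which tends to $m$ at both ends.
\end{proof}

\subsection{The tail is locally exponential}
Interpolate $\log G_t$ linearly between integers, and keep it constant on $(-\infty,2]$. The \emph{depth} of $x$ is $\log(p(t)/G_t(x))$. Let $x_t(w)$ be the point of depth $w$, with $x_t(0)=2$. This is a concave function of $w$, so the \emph{gap} $\gamma_t(w)=x_t(w)-x_t(w-1)$ is nonincreasing.

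\begin{lemma}\label{gumbel}
Let $t_n\ge\sigma_0$, $w_n\to\infty$, $x_n=x_{t_n}(w_n)$ and $\gamma_n=\gamma_{t_n}(w_n)$. If $\gamma_n\to\infty$, then for every $y\in\R$,
\[
G_{t_n}(x_n+y\gamma_n)/G_{t_n}(x_n)\longrightarrow e^{-y}.
\]
\end{lemma}
\begin{proof}
We write $t=t_n$, $w=w_n$, and pass to subsequences freely. Call $\Gamma^t(y)$ the above ratio. It is log-concave, with $\Gamma^t(0)=1$ and $\Gamma^t(-1)=e$. Let $v(r,x)=u(r)x^\alpha-q$, and let primes denote $\partial_x$. Solve $\dot x=v(r,x)$ and $\dot\gamma=v'(r,x)\gamma$ backward from $(x_n,\gamma_n)$ at time $t$. Put
\[
\mathcal V(s)=\int_s^t(z+z_s)\frac{x^\alpha}{\gamma^2}\,dr,\qquad\mathcal D(s)=\int_s^t|v''|\,\gamma\,dr .
\]
Fix $\Sigma>0$. Let $s$ be the largest time in $[\sigma_0,t]$ at which $\mathcal V=\Sigma$ or $\mathcal D=w^{-1/2}$, and $s=\sigma_0$ if there is none.

\emph{Step 1: the dual chain is Gaussian.} One has $\gamma_n/x_n\le1/w$ and $\frac d{dr}(\gamma/x)\ge-|v''|\gamma/\alpha$. So $\gamma/x\to0$ uniformly on $[s,t]$. Also $\gamma(s)\to\infty$. Otherwise there would be a unit time interval on which $\gamma\asymp1$, hence $x\to\infty$, contradicting $\mathcal V\le\Sigma$.

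Let $Z_r=(Y_r-x(r))/\gamma(r)$. While $Z$ is bounded, its drift is $O(|d\mathcal D|)+O(\gamma/x)|d\mathcal V|$, its bracket is $(1+o(1))|d\mathcal V|$, and its jumps tend to zero. So if $Z_t\to y$, then $Z_s$ converges to a Gaussian variable with mean $y$ and variance $\lim\mathcal V(s)\in[0,\Sigma]$.

\emph{Step 2: bounds at time $s$.} Let $\Gamma(y)=G_s(x(s)+y\gamma(s))/G_t(x_n)$, so that $\Gamma^t(Z_t)=\E\,\Gamma(Z_s)$. Starting near $(y\wedge0)-1$ shows that $\Gamma(y)$ is bounded for each $y$.

Let $\P_0$ and $\P_{-1}$ be the laws of $Z_s$ for the starting points $\lfloor x_n\rfloor$ and $\lfloor x_n-\gamma_n\rfloor$. Then $\E_0\Gamma\ge1$ and $\E_{-1}\Gamma\le3$ for $n$ large. By Step~1, there is a fixed interval $(y_1,y_2)$ whose $\P_{-1}$-measure exceeds six times its $\P_0$-measure. By total positivity, $\P_{-1}\ge6\P_0$ on $(-\infty,y_1]$. So $\E_0[\Gamma;Z_s\le y_1]\le1/2$, and hence $\Gamma(y_1)\ge1/2$. By log-concavity, there are constants such that
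\begin{equation}\label{Gam}
\Gamma(y)\le C\cosh(\lambda(y\wedge0)),\qquad y\in\R.
\end{equation}
We also see that $G_s$ changes by a bounded factor over an interval of length $\gamma(s)\to\infty$ near $x(s)$. This rules out $s=\sigma_0$.

\emph{Step 3: the distortion is negligible.} Let $\psi_r(y)$ be the value of $(\,\cdot-x(s))/\gamma(s)$ at the image of $y\ge0$ under the backward flow of $v$ from $r$ to $s$. It is increasing and convex, with $\psi_r(x(r))=0$ and $\psi'_r(x(r))=1/\gamma(r)$. The function $f_r=\cosh(\lambda(\psi_r\wedge0))$ is $C^1$ and nonincreasing, and it is constant beyond $x(r)$. It satisfies $\partial_rf+vf'=0$ and $f''\le\lambda^2f/\gamma^2$.

The drift of $Y$ is at least $-v$. So the right side of~\eqref{tail}, applied to $f$, is at most $\partial_rf+C\lambda^2x^\alpha\gamma^{-2}f$. Therefore
\begin{equation}\label{super}
\E_{t,k}\cosh(\lambda(Z_s\wedge0))\le e^{C\lambda^2\Sigma}\cosh(\lambda(\psi_t(k)\wedge0)).
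\end{equation}
Taking $k=2$ and using~\eqref{Gam}, we get $e^w\lesssim e^{\lambda|\psi_t(0)|}$, that is, $|\psi_t(0)|\gtrsim w$.

We now use the Koebe principle of one-dimensional dynamics~\cite{MS}. The forward flow $\Xi$ from $s$ to $t$ is defined to the right of $x(s)-|\psi_t(0)|\gamma(s)$. Its Schwarzian derivative is nonnegative, because $v'''\ge0$. So $(\Xi')^{-1/2}$ is concave and positive on that half-line, which bounds its logarithmic derivative:
\[
\mathcal D(s)=-\gamma(s)\frac{\Xi''}{\Xi'}(x(s))\le\frac2{|\psi_t(0)|}\lesssim\frac1w .
\]
Thus $\mathcal D(s)<w^{-1/2}$ for $n$ large, and $\mathcal V(s)=\Sigma$.

\emph{Step 4.} By Helly's theorem, $\Gamma$ converges. Inequality~\eqref{super} with $2\lambda$ in place of $\lambda$ gives uniform integrability. Every limit of $\Gamma^t$ is therefore the convolution of a nonnegative function with a Gaussian of variance $\Sigma$. Its logarithm has second derivative at least $-1/\Sigma$. As $\Sigma$ is arbitrary, this logarithm is both convex and concave, so it equals $-y$.
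\end{proof}

Put $\bar\gamma=\gamma\vee1$. By the lemma, $\gamma_t(w+1)\ge e^{-\eta}\gamma_t(w)$ as soon as $w$ and $\gamma_t(w)$ are large. So for each $\eta>0$ there is $w_0$ such that
\begin{equation}\label{gaps}
\bar\gamma_t(w)\gtrsim e^{-\eta w}\,\bar\gamma_t(w_0),\qquad w\ge1,\ t\ge\sigma_0 .
\end{equation}

\begin{lemma}\label{nondeg}
For $t\ge1$, $w\ge1$ and each $\eta>0$, one has $p(t)\asymp1/t$ and $\bar\gamma_t(w)\gtrsim te^{-\eta w}$.
\end{lemma}
\begin{proof}
By log-concavity and Lemma~\ref{comp}, $x_t(1)\asymp\ell$ and $x_t(w)\lesssim w\ell$ for $w\ge1$. If $k$ has depth $w$, convexity of the depth gives
\begin{equation}\label{dens}
g_t(k)\le p(t)\,e^{-w}/\bar\gamma_t(w+1).
\end{equation}
In particular, $\dot\ell=b_2g_t(2)\ell^2\lesssim1$. Let $d(t)=\max_kg_t(k)$, and take $w_0$ from~\eqref{gaps} with $\eta=1/2$. The mass lying between depths $w_0-1$ and $w_0$ shows that $d\gtrsim p/\bar\gamma(w_0)$. By~\eqref{gaps} and~\eqref{dens}, $d\asymp p/\bar\gamma(w_0)$, and the maximum is attained at bounded depth, hence at some $k\lesssim\ell$.

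At such a maximum, the forward equation gives $\dot d\le-u(a_k-a_{k-1})d$. Since $\pr{c^e,a}\asymp\ell^{\alpha-1}$ and $\pr{c^e,1}\asymp1/\ell$, relation~\eqref{bal} yields, for fixed $R$ and $t'=t+R\ell(t)$,
\begin{equation}\label{decay}
\log\frac{d(t)}{d(t')}\ge\frac1C\int_t^{t'}\frac{ds}{\ell}-o(1),
\end{equation}
with $C$ independent of $R$.

We show that $Q=d\ell^2\asymp\ell/\bar\gamma(w_0)$ is bounded. Consider times $t\to\infty$ along which $Q(t)\to\infty$. Along a subsequence, $x_t(w)/\ell(t)$ has the same limit $\bar x$ for all $w\ge w_0$. By~\eqref{bal}, Lemma~\ref{fluid} applies on $[t,t']$ along a further subsequence. Let $x^\dagger$ be the position, at the initial time, of the limiting characteristic which ends at $0$.

If $x^\dagger\ge\bar x$, duality gives $G_{t'}(y\ell(t))=o(p(t))$ for all $y>0$. This contradicts $x_{t'}(1)\asymp\ell(t')\asymp\ell(t)$. So $x^\dagger<\bar x$, and $p(t')\ge(e^{-w_0}-o(1))p(t)$, whatever $R$ is. For $R$ large, \eqref{decay} then gives $Q(t')\le Q(t)/2$. Since also $Q\lesssim Q(t)$ on $[t,t']$, the function $Q$ is bounded.

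Now $d\asymp\ell^{-2}$, and~\eqref{decay} shows that $\ell$ doubles within time $R\ell$, for $R$ large. Hence $\ell\asymp t$. The bound on the gaps follows from~\eqref{gaps}.
\end{proof}

\subsection{Convergence to the self-similar profile}
\begin{lemma}\label{rigid}
Let $\Theta_t(x)$, $t>0$, $x\ge0$, be continuous, and nonincreasing and log-concave in $x$. Assume that $\Theta_t(0)\asymp1/t$, $\int\Theta_t=m$ and $|\partial_x\Theta_t|\lesssim t^{-2}$. Assume that $\Theta$ is constant along the solutions of
\[
\dot x=v(t,x)=\bar u(t)x^\alpha-q,\qquad\bar u(t)=q\Theta_t(0)\Big/\int\alpha x^{\alpha-1}\Theta_t(x)\,dx .
\]
Assume finally that the ratio of consecutive gaps tends to $1$ at large depth, uniformly in $t$. Then $\Theta_t=\Phi_t$.
\end{lemma}
\begin{proof}
Define $x(y,t)$ by $\Theta_t(x)=e^{-y}$. It is a characteristic, and its depth is $w=y-\log t+O(1)$. One has $\bar u\asymp t^{-\alpha}$ and $x\lesssim t(1+w)$. So $x(y,0+)=0$, and the differential equation gives $x\lesssim t$. Put $\gamma=\partial_yx$ and $\hat\gamma=\gamma/t$. For $w\ge1$ we have $x\asymp t$ and $\hat\gamma\lesssim1/w$. At $w=1$ we have $\hat\gamma\gtrsim1$.

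\emph{Step 1: $w^2\hat\gamma$ converges.} By the last assumption, $\gamma(y,t)/\gamma(y',t)\to1$ as $t\to0$. Since $\partial_t\log\gamma=v'$,
\[
B:=-\partial_y\log\gamma=\int_0^t|v''|\gamma\,ds,\qquad\partial_yB=-\frac{B^2}2-S,\qquad S:=\int_0^tv'''\gamma^2\,ds .
\]
Hence $B\le2/w$, and $\hat\gamma\gtrsim w^{-2}$. For $w\ge1$, one has $B\asymp\int_0^t\hat\gamma\,ds/s\gtrsim1/w$ and $S\asymp\int_0^t\hat\gamma^2ds/s$.

For $s<t$, the ratio $\gamma(y,s)/\gamma(y,t)$ increases with $y$. So $(B/\hat\gamma)(w')\lesssim(B/\hat\gamma)(w)$ for $1\le w'\le w$. Integrating against $\hat\gamma(w')dw'$ gives $\log(\hat\gamma(1)/\hat\gamma(w))\lesssim1/(w\hat\gamma(w))$. Thus $\hat\gamma\lesssim1/(w\log w)$ for $w$ large, and $w^2S\lesssim1/\log w$.

The function $\pi=wB/2$ is at most $1$, is bounded away from $0$, and solves
\[
w\,\partial_w\pi=\pi(1-\pi)-w^2S/2 .
\]
So $\pi\to1$. This gives in turn $\hat\gamma\lesssim w^{-3/2}$, $S\lesssim w^{-5/2}$, and $1-\pi\lesssim w^{-\nu}$ for some $\nu>0$. As $\partial_w\log(w^2\hat\gamma)=2(1-\pi)/w$, the quantity $w^2\hat\gamma$ converges to a limit $\asymp1$, uniformly in $t$.

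\emph{Step 2: a maximum principle.} The endpoint $X(t)=x(\infty,t)$ is a characteristic. Let $\theta=1-(x/X)^{1-\alpha}$, $L(t)=\lim_{y\to\infty}w\theta\asymp1$ and $P=L/\theta$. By Step~1, $P\to\infty$ and $\partial_yP\to1$ as $t\to0$. Use the time $\int q\,dt/X$, which ranges over $\R$. With $\varphi$ and $h$ from~\eqref{phi}, the characteristic equation becomes
\[
\dot L/L=1-(1-\alpha)\bar uX^\alpha/q,\qquad\dot P=-P\varphi(L/P).
\]
Differentiating in $y$ and integrating along the characteristic,
\[
\log\partial_yP=\int_P^\infty\big(h(L/P')-1\big)\frac{dP'}{P'},
\]
where $L$ is taken at the time when the characteristic is at $P'$.

Let $L^+=\sup L$, $L^-=\inf L$, and $\Omega(\theta)=\varphi'(0)\int_{\theta\wedge1}^1d\theta'/(\theta'\varphi(\theta'))$. Since $h$ is increasing, we may bound $L$ by $L^\pm$ in the last display. Using $w=\int_L^PdP/\partial_yP$, we obtain
\[
L^+\Omega(\theta L^+/L)\le w\le L^-\Omega(\theta L^-/L).
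\]
Now $q/(\bar uX^\alpha)=\int_0^1e^{-w}\,d(x/X)^\alpha$. Let $I(l)$ be the same integral with $w$ replaced by $l\,\Omega(\theta)$. It is strictly decreasing in $l$. Along times such that $L\to L^+$ and $\dot L\to0$, we get $1-\alpha\le I(L^+)$. Likewise $1-\alpha\ge I(L^-)$. So $L$ is constant.

It follows that $\bar uX^\alpha=q/(1-\alpha)$, $X=x_*t$ and $\bar u=\kappa t^{-\alpha}$. The depth is a function of $x/t$ alone. The mass constraint and the transport equation then give $\Theta_t=\Phi_t$.
\end{proof}

\begin{theorem}[First order]\label{det}
One has $t^\alpha u(t)\to\kappa$. As $T\to\infty$, locally uniformly in $t>0$ and in $x$,
\[
TF_{tT}(xT)\to\Phi_t(x)\quad(x\ge0),\qquad T^2c^e_{\lfloor xT\rfloor}(tT)\to|\Phi'_t(x)|\quad(x>0).
\]
Moreover, for $T^{2\beta}\le s\le T$, one has $\sup_kc_k^e(s)\lesssim s^{-2}$ and
\begin{equation}\label{haz}
a_{k-1}c^e_{k-1}(s)\lesssim s^{\alpha-2}\big((sF_s(k))^{3/4}+T^{-1}\big),\qquad k\ge3 .
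\end{equation}
\end{theorem}
\begin{proof}
By Lemma~\ref{nondeg} and~\eqref{dens}, the functions $TG_{tT}(xT)$ are uniformly Lipschitz in $x$, with exponential tails. By~\eqref{bal} and Lemma~\ref{fluid}, they converge along a subsequence to a function $G^\infty$, which is transported by the flow of $\bar ux^\alpha-q$ for some $\bar u$.

Let $\psi(\sigma)$ be the decreasing limit of $p^\sigma(t)/p(t)$. Suppose that $G^\infty_t(x)>0$. For $t'$ large, the characteristic that dies at $t'$ lies above $x$ at time $t$. With $r=(G^\sigma_{tT}/G_{tT})(\lfloor xT\rfloor\vee2)$, duality and the monotonicity of this ratio in $k$ give
\[
\psi(\sigma)p(t'T)\le p^\sigma(t'T)\le r\,p(t'T)+o(1/T).
\]
Together with~\eqref{ratio}, this shows that $r\to\psi(\sigma)$. So $TF_{tT}(xT)$ converges to a constant multiple $\Theta$ of $G^\infty$. Relation~\eqref{bal} identifies $\bar u$, and Lemma~\ref{gumbel} gives the condition on the gaps. By Lemma~\ref{rigid}, $\Theta_t=\Phi_t$.

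Since $p\asymp1/t$ and $\dot p=-b_2g(2)$, there is a time in $[2\sigma,C\sigma]$ at which $g(2)\gtrsim\sigma^{-2}$. From then on, $\sup_kg^\sigma/g=O(\sigma^{-\infty})$. Hence $c^e(s)\lesssim g_s$ for $s\ge T^{2\beta}$.

If $k-1$ has depth $w$, then~\eqref{dens} and Lemma~\ref{nondeg} give $g_s\lesssim s^{-2}$ and $a_{k-1}g_s(k-1)\lesssim s^{\alpha-2}e^{-3w/4}$. This proves~\eqref{haz} if $w>2\log T$. Otherwise $\gamma_s(w+1)\ge1$, by Lemma~\ref{nondeg} with $\eta$ small. Then $k$ has depth at most $w+1$, and~\eqref{haz} follows again.

The densities converge inside the support, because $\log G$ is concave and $c^e/g$ is monotone. They are small near and beyond its edge, by~\eqref{haz}.

Finally, let $D=m-\pr{c^e,k-1}$ and $\eps=T^{-\alpha}\vee\sup_{[T/8,T]}u$. On $[T/4,T]$,
\[
\dot D=-\pr{c^e,a}\big(u-\kappa t^{-\alpha}+o(\eps)\big),\qquad\pr{c^e,a}\asymp T^{\alpha-1}.
\]
Lemma~\ref{young} gives $u=D/\chi+o(\eps)$ on $[T/3,T]$. So $D$ relaxes in a time of order $T^{1-\alpha}$, and $u(T)=\kappa T^{-\alpha}+o(\eps)$. This shows first that $t^\alpha u$ is bounded, and then that it converges.
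\end{proof}

\section{Convergence of the Fluctuation Processes}\label{conv}
Let $\zeta=z^N-z$. Fix $M\ge1$ and put
\begin{gather*}
\vt(t)=M\Big(\frac{T_N}N\Big)^{1/2}\Big(\frac{1+t}{T_N}\Big)^{1/3},\qquad\eps(t)=\frac{\vt(t)}{(1+t)^\alpha},\\
\tau=T_N\wedge\inf\{t:|\zeta(t)|>\eps(t)\}.
\end{gather*}
Up to time $\tau$, each cluster lies between its copies in the environments $z^\pm=z\pm2\eps(\cdot)$. We call $\tz$ \emph{admissible} if $|\tz-z|\le10\,\eps(\cdot)$. We shall show that $\zeta$ solves the linear equation of Section~\ref{lim} up to $\tau$, with a small error. Its stability will then prevent an exit.

We work on the dyadic scales $T=2^{-i}T_N$, and write $\vt=\vt(T)$, $\eps=\eps(T)$ and $n=N/T$. Uniformly in $i$, one has $\vt\to0$, $n\to\infty$ and
\begin{equation}\label{room}
\vt\sqrt n\ge M2^{i/6},\qquad\eps\gtrsim N^{-1/2}T^{1/2-\alpha}.
\end{equation}
In this section, $o(\cdot)$ refers to the limit where $T$ and $N$ are both large. A random estimate holds \emph{typically} if, for each fixed accuracy in its $o(\cdot)$ terms, it fails with probability $O(1/T+1/n)$. Summed over the scales $T\ge T_0$, these probabilities give $O(1/T_0+T_N/N)$.

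In an admissible environment, even a random predictable one, $\tz-z_s\lesssim(1+t)^{-\alpha}$. While a cluster stays below $x_1T$, its total upward drift is $O(x_1^\alpha T)$ and its bracket is $O(T^{1+\alpha})$. By the exponential martingale inequality, we can fix $x_1>x_*$ such that, with probability $1-O(T^{-\infty})$, a given cluster satisfies
\begin{equation}\label{path}
\sup_{[0,T]}\xi<x_1T-1,\qquad\sup_{[0,T]}|\text{martingale part of }\xi|\le T^{3/4}.
\end{equation}

\subsection{Deterministic environments}
Let $F[\tz]$ be the mean tail of the early clusters in the environment $\tz$. Let $\cN[\tz]$ be their empirical tail minus its mean, set to zero beyond $x_1T$. We write $\cN=\cN[z]$. The norm $\|\cdot\|$ is the supremum over $t\in[T/4,T]$ and sizes $k\le x_1T$.

\begin{lemma}\label{resp}
Uniformly over admissible $\tz=z+v$, over $t\in[T/4,T]$ and over $k\ge2$,
\[
F_t[\tz](k)-F_t(k)=\cR v(t,k)+o(\vt/T).
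\]
The functions $(T/\vt)\cR v(tT,xT)$ are bounded and equicontinuous on $[1/4,1]\times\R_+$.
\end{lemma}
\begin{proof}
The second claim follows from~\eqref{R}. Suppose first that $v=0$ before $s_0=T^{2\beta}$. With $Y$ the dual chain for $\tz$, equation~\eqref{tail} gives
\[
F_t[\tz](k)-F_t(k)=\int_{s_0}^tv(s)\,\E_{t,k}\big[a_{Y_s-1}c^e_{Y_s-1}(s);Y_s\ge3\big]\,ds .
\]
Let $\hat z$ be the largest admissible environment equal to $z$ before $s_0$, and let $Z=TF_t[\hat z](k)$. By monotonicity, $\E_{t,k}F_s(Y_s)\le Z/T$. By~\eqref{haz} and Jensen's inequality, the integrand is bounded by
\[
C\,\frac\vt T\Big(\frac sT\Big)^{1/12}\frac{1+Z^{3/4}}s .
\]
Taking $\tz=\hat z$ shows that $Z\lesssim1$. So the times $s\le\eta T$ contribute $O(\eta^{1/12}\vt/T)$. On $[\eta T,t]$, Lemma~\ref{fluid} and Theorem~\ref{det} show that the rescaled expectation converges uniformly to the kernel of $\cR$.

Now switch on $v$ over $[0,s_0]$. Lemma~\ref{gir} gives $|\partial_\theta F|\lesssim\vt T^{4\beta-1/3}F^{3/4}$. Since $4\beta<1/12$, the tail stays $O(1/T)$ and changes by $o(\vt/T)$.
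\end{proof}

\begin{lemma}\label{noise}
(a) One has $\E\|\cN\|\lesssim(NT)^{-1/2}$. Jointly over any fixed number of the largest scales, $\sqrt{NT_N}\,\cN_{tT_N}(xT_N)$ converges in distribution to $\cB(\Phi_t(x))$, for the uniform norm.

(b) For each $\eta>0$ there is $C_\eta$ such that, for $T,N$ large and every deterministic admissible $\tz$,
\[
\P\big(\|\cN[\tz]-\cN\|>\eta\vt/T\big)\le C_\eta\exp(-\sqrt n/C_\eta).
\]
\end{lemma}
\begin{proof}
Let $\delta\in(0,1]$. Cut the domain into $O(\delta^{-4})$ cells, of duration $\delta^3T$ and of height $\delta T$. Call a cluster \emph{bad} for a cell if it moves by at least $\delta T$ during its time interval $[t_i,t_{i+1}]$. By Chebyshev's inequality, a cluster of size $k$ is bad with probability $O(\delta(1+k/T))$. In an admissible environment, the number of bad early clusters is thus Poisson with mean $O(\delta n)$. For $(t,k)$ in the cell,
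\begin{equation}\label{brack}
\mathbf 1\{\xi_{t_i}\ge k^+\}-\mathbf 1_{\rm bad}\le\mathbf 1\{\xi_t\ge k\}\le\mathbf 1\{\xi_{t_i}\ge k^-\}+\mathbf 1_{\rm bad},
\end{equation}
where the integers $k^\pm\ge2$ depend only on the cell, and $k^+-k^-\le3\delta T$. In the environment $z$, the two sides differ for a mean number $O(\delta n)$ of clusters, because $c^e\lesssim T^{-2}$.

(a) The number of early clusters alive at time $T/4$ is Poisson with mean $\asymp n$. Given this number, they are independent and identically distributed. By~\eqref{brack}, the bracketing numbers are polynomial. This gives the bound and the asymptotic equicontinuity. The finite-dimensional laws are asymptotically Gaussian, as compensated Poisson sums. By duality and Lemma~\ref{fluid}, the limiting covariance is $\Phi_s(x)\wedge\Phi_t(y)$.

(b) Take $\delta=\eta'\vt$. By~\eqref{brack}, the difference of the numbers of clusters above $k$ at time $t$, in the environments $\tz$ and $z$, is at most
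\[
\#\{\xi_{t_i}[\tz]\ge k^-\}-\#\{\xi_{t_i}[z]\ge k^+\}
\]
plus the two numbers of bad clusters. By monotonicity and Lemma~\ref{resp}, the displayed variable is a difference of two Poisson variables with means $O(\vt n)$. By the same lemma, its expectation is
\[
N\big(F_t[\tz](k)-F_t(k)\big)+O(\eta'\vt n)+o(\vt n).
\]
The lower bound is symmetric. For $\eta'$ small, Poisson tail bounds give a failure probability $O(\delta^{-4}e^{-\vt n/C_\eta})$. We conclude with $\vt\ge n^{-1/2}$.
\end{proof}

\subsection{The monomers}
Let $\delta F_t$ be the tail of the early clusters of the true process, minus $F_t$. Fix a small constant $\eta_0$, to be chosen later. Let $\mathcal E$ be the event that $\|\cN\|\le\eta_0\vt/T$ on all scales $T\ge T_0$. By Lemma~\ref{noise}(a) and~\eqref{room},
\begin{equation}\label{PE}
\P(\mathcal E^c)\le C/(\eta_0M).
\end{equation}
In this subsection and the next, the estimates are made on $\mathcal E$ and for times $t\le\tau$. Comparison with $z^\pm$ and Lemmas~\ref{resp} and~\ref{noise}(b) show that, typically,
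\begin{equation}\label{crude}
\|\delta F\|\lesssim\vt/T .
\end{equation}

Three groups are negligible: the intermediate clusters, the young clusters of size $k\ge\sqrt T$, and the early clusters of size $k>x_1T$. Under $z^+$ their mean tails are $k^{-10}O(T^{-\infty})$, by Lemma~\ref{mom} and~\eqref{path}. Compare with $z^\pm$, using Lemma~\ref{gir} for the means and~\eqref{max} for the noise. For each group, we find that typically
\begin{equation}\label{rare}
\sum_k\ \sup_{T/4\le t\le T\wedge\tau}\big|\text{true tail at $k$}-\text{mean tail at $k$ under $z$}\big|\le\eps T^{-2}.
\end{equation}

\begin{lemma}\label{mono}
Let $\lambda(s)=q\Phi(0)s^{\alpha-1}/\kappa$, and let
\[
\varpi_t(ds)=\chi^{-1}\lambda(s)\exp\Big(-\chi^{-1}\int_s^t\lambda\Big)ds\quad\text{on }[T/3,t].
\]
Typically, uniformly in $T/2\le t\le T\wedge\tau$,
\[
\zeta(t)=\int\Lambda(\delta F)(s)\,\varpi_t(ds)+o(\eps),
\]
and $\zeta(t)-\zeta(s)=o(\eps)$ for $0\le t-s\le T^{1-\alpha}/\log T$.
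\end{lemma}
\begin{proof}
\emph{Young clusters.} Fix an integer $l$, and consider up to time $l+1$ the population born after $l-A$. For it, let $\delta_t=\mu^N_t-c_t[z]$. With $f_s(k)=\E_{s,k}f(\xi_t)$ in the environment $z$, Dynkin's formula gives
\[
\pr{\delta_t,f}=\int_{l-A}^t\Big(\zeta\pr{\mu_s^N,a\nabla f_s}+\big(z^N(z^N-\tfrac1N)-z^2\big)f_s(2)\Big)ds+\text{martingale}.
\]
The population is dominated by the Poisson one in the environment $2$. By Lemma~\ref{mom} and the Burkholder inequality, if $|f|\le k^2$, the martingale has $L^p$ norm $O(A^CN^{-1/2})$. Here and in the next lines, the exponent $C$ depends neither on $p$ nor on $\beta$. Hence $\pr{\delta_t,f}\mathbf 1_{t\le\tau}$ has $L^p$ norm $O(A^C\eps)$.

Define $\delta^{\rm lin}$ by the same formula, with $c_s[z]$ in place of $\mu_s^N$, with $2z\zeta$ as birth term, and without martingale. Inserting the last bound in the formula, we see that for $|f|\le k$,
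\[
\big\|\pr{\delta_t-\delta_t^{\rm lin},f}\mathbf 1_{t\le\tau}\big\|_{L^p}\lesssim A^C(\eps^2+N^{-1/2}).
\]
The process $\pr{\delta-\delta^{\rm lin},\iota}$ is a martingale plus the time integral of
\[
\pr{\delta-\delta^{\rm lin},\cL\iota}+\zeta\pr{\delta,a}+2\zeta^2-2z^N/N .
\]
So its supremum over $t\le(l+1)\wedge\tau$ obeys a bound of the same form.

We have $\eps\le T^{-\alpha}$ and $N^{-1/2}\lesssim\eps T^{\alpha-1/2}$. For $\beta$ small, the bound is thus $O(\eps T^{-\nu})$, with $\nu>0$. Take $p$ large and sum over $l$. The kernel of $\pr{\delta^{\rm lin},\iota}$ is the function $\tilde\jmath$ of Lemma~\ref{young} for $\tz=\hat z=z$. So, typically, the fluctuation of the young mass is $\int_0^Aj(r)\zeta(t-r)dr+o(\eps)$.

\emph{Early clusters.} Let $D=-\pr{\mu^N-c^e,k-1}$, for the early population. By mass conservation, \eqref{crude} and~\eqref{rare},
\[
\zeta(t)+\int_0^Aj(r)\zeta(t-r)\,dr=D(t)+o(\eps).
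\]
The drift of $D$ is
\[
-\zeta\pr{\mu^N,a}-u\int\alpha x^{\alpha-1}\delta F\,dx+q\,\delta F(0)=-\lambda\big(\zeta-\Lambda(\delta F)+o(\eps)\big),
\]
by Theorem~\ref{det}, \eqref{crude} and~\eqref{rare}. It is $O(T^{\alpha-1}\eps)$.

The martingale part of $D$ has jumps $1/N$. Its bracket grows at rate $O(T^{\alpha-1}/N)$ as long as $\pr{\mu^N,a}\lesssim T^{\alpha-1}$, which is typical. By the exponential inequality, its increments over all intervals of length at most $T^{1-\alpha}$ are typically $O(N^{-1/2}\log T)=o(\eps)$.

Lemma~\ref{young}(b) now gives $\zeta=D/\chi+o(\eps)$ on $[T/3,T\wedge\tau]$. The bound on the increments follows. Solving the linear equation for $D$ gives the formula.
\end{proof}

\subsection{Linearization}
Lemma~\ref{noise}(b) does not apply to $z^N$, which depends on the clusters. We therefore enclose the true process between Poisson systems taken from a sufficiently small deterministic family.

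\begin{prop}\label{linear}
Typically, uniformly in $T/4\le t\le T\wedge\tau$ and $k\le x_1T$,
\[
\delta F_t(k)=\cN_t(k)+\cR\zeta(t,k)+o(\vt/T).
\]
\end{prop}
\begin{proof}
Fix $\eta$ small. Cut $[\eta T,T]$ into intervals of length $T^{1-\alpha}/\log T$ if $T\le\sqrt N$, and of length $\eta_1T$ if $T>\sqrt N$. The constant $\eta_1$ will be small in terms of $\eta$. Let $t'$ be the last point of this partition before $t-\eta T$. On each interval before $t'$, let $\bar\zeta$ be the average of $\zeta$, rounded to $\eta\eps\mathbb Z$. Define
\[
z^\sharp=z+\bar\zeta+3\eta\eps,\qquad z^\flat=z+\bar\zeta-3\eta\eps\qquad\text{on }[\eta T,t'],
\]
and $z^\sharp=z^+$, $z^\flat=z^-$ elsewhere.

These environments belong to a deterministic family of admissible ones. Its cardinality is bounded if $T>\sqrt N$. If $T\le\sqrt N$, it is at most $\exp(C_\eta T^\alpha\log T)=\exp(o(\sqrt n))$, since $n\ge T$ and $\alpha<1/2$. So the estimate of Lemma~\ref{noise}(b) typically holds for the whole family at once.

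We claim that, typically, every early cluster satisfies
\begin{equation}\label{sandwich}
\xi_t[z^\flat]\le\xi_t[z^N]\le\xi_t[z^\sharp].
\end{equation}
If $T\le\sqrt N$, apply Lemma~\ref{mono} on the finitely many scales that cover $[\eta T,T]$. It shows that $z^\flat\le z^N\le z^\sharp$ up to time $t$, and~\eqref{sandwich} follows.

If $T>\sqrt N$, the environments are only ordered on average. But now $\vt T\ge T^{1/2}$, and there are typically at most $T^3$ early clusters. Events of probability $O(T^{-\infty})$ for a single cluster can thus be ignored. Let $(z',z'')$ be $(z^\flat,z^N)$ or $(z^N,z^\sharp)$. The martingale estimates below are made for each member of the deterministic family, with $z^N$ replaced by $z$ after $\tau$.

Let $\xi'$ be a cluster in $z'$ which is alive at time $t$. By~\eqref{path}, $\xi'\asymp T$ on $[\eta T,t']$, with constants depending on $\eta$. Indeed, the drift is at most $-q/2$ below a small multiple of $\eta T$, so a much smaller cluster would die within time $\eta T$.

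Let $\xi''$ start from the size $\xi'_{\eta T}$ at time $\eta T$, and evolve in $z''$ with the same Poisson measures. It lies below the actual copy of the cluster in $z''$. The difference $\Delta=\xi''-\xi'$ has drift
\[
(z''-z')\,a_{\xi'}+l_s\Delta,\qquad0\le l_s\lesssim1/T.
\]
While $|\Delta|\lesssim\vt T$, its bracket is $O(\vt T^{1+\alpha})=O((\vt T)^2T^{\alpha-1/2})$. So its martingale part is $o(\vt T)$, outside an event of probability $O(T^{-\infty})$. By Gronwall's lemma, $|\Delta|$ does stay $O(\vt T)$, and
\[
\Delta_{t'}=\int_{\eta T}^{t'}\omega(s)(z''-z')(s)\,ds+o(\vt T),\qquad\omega(s)=a_{\xi'_s}\exp\int_s^{t'}l_r\,dr .
\]
One has $\omega\asymp T^\alpha$. By~\eqref{path}, its oscillation on an interval of the partition is $O(\eta_1T^\alpha)$. On such an interval, $z''-z'$ is $O(\eps)$ and has average at least $2\eta\eps$. So $\Delta_{t'}>0$ if $\eta_1$ is small enough. Since $z'\le z''$ on $[t',t]$, this proves~\eqref{sandwich}.

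By~\eqref{sandwich} and Lemmas~\ref{resp} and~\ref{noise}(b),
\[
\cR(z^\flat-z)-o(\vt/T)\le\delta F-\cN\le\cR(z^\sharp-z)+o(\vt/T).
\]
We compare both sides with $\cR\zeta$ through~\eqref{R}. The times before $\eta T$ contribute $O(\eta^{1/4}\vt/T)$. The times after $t'$, the rounding and the margin contribute $O(\eta\vt/T)$. So does the averaging for $\eta_1$ small, because the rescaled kernel is uniformly continuous on $[\eta T,t]$. As $\eta$ is arbitrary, the proof is complete.
\end{proof}

\begin{theorem}[Functional Central Limit Theorem]\label{fclt}
Under the Assumptions, $(U^N,W^N)$ converges in distribution to the Gaussian field $(U,W)$ of Theorem~\ref{exist}. The topology is that of uniform convergence on compact subsets of $(0,\infty)$ and of $(0,\infty)^2$. In particular, for $x>0$, in probability,
\[
T_N^\alpha\Big(\frac{X_1^N(T_N)}N-z_s\Big)\to\kappa,\qquad\frac{T_N}N\sum_{k\ge xT_N}X_k^N(T_N)\to\Phi(x).
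\]
\end{theorem}
\begin{proof}
Replacing $T_N$ by a multiple, it suffices to treat $t\le1$.

\emph{Step 1: bounded times.} Fix $T_0$. As long as $|\zeta(t)|\le e(t):=M'N^{-1/2}e^{Rt}$, the polymer mass lies between its values in the environments $z\pm2e$. For $t\le T_0$, Lemma~\ref{gir} shows that the means of these differ from $1-z$ by at most $C(T_0)R^{-1/4}e(t)$. By~\eqref{max}, their noise is of order $N^{-1/2}$. Choosing $R$ large and then $M'$ large, we see that $\sqrt N\sup_{[0,T_0]}|\zeta|$ is tight. Since $\eps(t)\gtrsim N^{-1/2}T_N^{1/6}$ on $[0,T_0]$, the ratio $\zeta/\eps(\cdot)$ tends to $0$ in probability, uniformly on this interval.

\emph{Step 2: no exit.} Insert Proposition~\ref{linear} and~\eqref{rare} in Lemma~\ref{mono}. The measure $\varpi_t$ has mass $1-o(1)$ and concentrates within $o(T)$ of $t$. The function $\cR\zeta$ is equicontinuous in the sense of Lemma~\ref{resp}. On $\mathcal E$, we thus have typically
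\begin{equation}\label{closed}
\zeta(t)-\Lambda\cR\zeta(t)=\int\Lambda\cN(s)\,\varpi_t(ds)+o(\eps),\qquad T/2\le t\le T\wedge\tau.
\end{equation}
The right side is at most $C\eta_0\eps(t)$, with $C$ independent of $M$ and $\eta_0$, on all scales beyond a fixed one. By Step~1, the same bound holds for the left side at the remaining times $t\ge1$, with probability tending to one. By Step~1 and~\eqref{LR}, we may also replace $\zeta$ by $\zeta\mathbf 1_{t\ge1}$.

Proposition~\ref{stab} gives $|\zeta(t)|\le C'\eta_0\eps(t)$ on $[1,\tau]$. Choose $\eta_0=1/(2C')$. Then $|\zeta(\tau)|\le\eps(\tau)/2$, which forces $\tau=T_N$. Let $N\to\infty$ and then $T_0\to\infty$. By~\eqref{PE}, the event $\mathcal E\cap\{\tau=T_N\}$ has asymptotic probability at least $1-C/M$.

\emph{Step 3: the limit.} We work on this event, and fix $\eta>0$. Let $\cN^N$ be the rescaled noise of Lemma~\ref{noise}(a). It is asymptotically equicontinuous, so the average in~\eqref{closed} can be removed. After rescaling, \eqref{closed}, Proposition~\ref{linear} and~\eqref{rare} give
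\[
U^N-\Lambda\cR U^N=\Lambda\cN^N+o(1),\qquad W^N=\cN^N+\cR U^N+o(1),
\]
in probability, uniformly for $t\in[\eta,1]$ and $x\ge\eta$. As in Step~2, we may set $U^N$ to zero on $[0,1/T_N]$, and then $|U^N(t)|\le CMt^{1/3-\alpha}$.

Apply the inversion formula of Proposition~\ref{stab}. The times before $\eta$ contribute at most
\[
CMt^{1/3-\alpha}\int_{\log(t/\eta)}^\infty e^{-r/3}|\varrho(r)|\,dr
\]
to $U^N(t)$. This tends to zero with $\eta$, locally uniformly in $t$. The remaining part is, up to $o(1)$, a continuous linear function of the restriction of $\cN^N$ to times in $[\eta,1]$. By~\eqref{R}, the same kind of approximation holds for $\cR U^N$, and hence for $W^N$.

By Lemma~\ref{noise}(a), $\cN^N$ converges to $\cB(\Phi_t(x))$. Letting $N\to\infty$, then $\eta\to0$, and finally $M\to\infty$, we obtain the convergence to $(U,W)$.

The last two limits follow from Theorem~\ref{det}, since $T_N/N\to0$ and the clusters which are not early have a negligible mean tail at size $xT_N$.
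\end{proof}

\begin{thebibliography}{99}
\bibitem{BCP} J.~M. Ball, J. Carr and O. Penrose, \emph{The Becker-D\"oring cluster equations: basic properties and asymptotic behaviour of solutions}, Comm. Math. Phys. 104 (1986), 657--692.
\bibitem{CP} J. Carr and O. Penrose, \emph{Asymptotic behaviour of solutions to a simplified Lifshitz-Slyozov equation}, Physica D 124 (1998), 166--176.
\bibitem{Co} J.~G. Conlon, \emph{Bounds on coarsening rates for the Lifschitz-Slyozov-Wagner equation}, arXiv:0911.4935.
\bibitem{CD1} J.~G. Conlon and M. Dabkowski, \emph{On global asymptotic stability for the LSW model with subcritical initial data}, arXiv:1810.09196.
\bibitem{CD2} J.~G. Conlon and M. Dabkowski, \emph{On global asymptotic stability for the diffusive Carr-Penrose model}, arXiv:2202.13988.
\bibitem{GLS} G. Gripenberg, S.-O. Londen and O. Staffans, \emph{Volterra integral and functional equations}, Cambridge University Press, 1990.
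\bibitem{HY} E. Hingant and R. Yvinec, \emph{The Becker-D\"oring process: pathwise convergence and phase transition phenomena}, arXiv:1807.11770.
\bibitem{Je} I. Jeon, \emph{Existence of gelling solutions for coagulation-fragmentation equations}, Comm. Math. Phys. 194 (1998), 541--567.
\bibitem{KM} S. Karlin and J. McGregor, \emph{Coincidence probabilities}, Pacific J. Math. 9 (1959), 1141--1164.
\bibitem{LS} I.~M. Lifshitz and V.~V. Slyozov, \emph{The kinetics of precipitation from supersaturated solid solutions}, J. Phys. Chem. Solids 19 (1961), 35--50.
\bibitem{Me} B. Meerson, \emph{Fluctuations provide strong selection in Ostwald ripening}, Phys. Rev. E 60 (1999), 3072--3075.
\bibitem{MSS} B. Meerson, L.~M. Sander and P. Smereka, \emph{The role of discrete-particle noise in the Ostwald ripening}, arXiv:cond-mat/0509690.
\bibitem{MS} W. de Melo and S. van Strien, \emph{One-dimensional dynamics}, Springer, 1993.
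\bibitem{Ni} B. Niethammer, \emph{On the evolution of large clusters in the Becker-D\"oring model}, J. Nonlinear Sci. 13 (2003), 115--155.
\bibitem{NP} B. Niethammer and R.~L. Pego, \emph{Non-self-similar behavior in the LSW theory of Ostwald ripening}, J. Stat. Phys. 95 (1999), 867--902.
\bibitem{NV} B. Niethammer and J.~J.~L. Vel\'azquez, \emph{On the convergence to the smooth self-similar solution in the LSW model}, Indiana Univ. Math. J. 55 (2006), 761--794.
\bibitem{Pe} O. Penrose, \emph{The Becker-D\"oring equations at large times and their connection with the LSW theory of coarsening}, J. Stat. Phys. 89 (1997), 305--320.
\bibitem{Sc} A. Schlichting, \emph{Macroscopic limit of the Becker-D\"oring equation via gradient flows}, arXiv:1607.08735.
\bibitem{Si} D. Siegmund, \emph{The equivalence of absorbing and reflecting barrier problems for stochastically monotone Markov processes}, Ann. Probab. 4 (1976), 914--924.
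\bibitem{Sun} W. Sun, \emph{A functional central limit theorem for the Becker-D\"oring model}, arXiv:1710.04059.
\bibitem{vdV} A.~W. van der Vaart, \emph{Asymptotic statistics}, Cambridge University Press, 1998.
\bibitem{Ve} J.~J.~L. Vel\'azquez, \emph{The Becker-D\"oring equations and the Lifshitz-Slyozov theory of coarsening}, J. Stat. Phys. 92 (1998), 195--236.
\bibitem{Wa} C. Wagner, \emph{Theorie der Alterung von Niederschl\"agen durch Uml\"osen}, Z. Elektrochem. 65 (1961), 581--591.
\bibitem{Wi} M. Wilkinson, \emph{Instability in Ostwald ripening processes}, arXiv:2507.07863.
\end{thebibliography}
\end{document}
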